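\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{{\mathbb{T}^d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Tr}{Tr}

\title{Regularity for time-dependent viscous Mean Field Games \\ with power Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove regularity of solutions to time-dependent viscous Mean Field Games with Hamiltonian $|p|^\gamma/\gamma$ and a local increasing coupling. For the coupling $m^\alpha$ and any $\gamma>1$ we obtain an explicit range of exponents, which for $\alpha\le1$ is $(d-\gamma')\alpha<\gamma'\gamma^2/(\gamma-2)^2$. When $|\gamma-2|\le c/d$ we allow nondecreasing couplings of arbitrary growth. For the model system, this confirms a conjecture of Cirant and Goffi on an interval of exponents around $\gamma=2$ in every dimension. The proofs rest on two families of monotone quantities for the forward-backward system, and on a Lipschitz bound for Hamilton-Jacobi equations with almost optimal dependence on the right-hand side.
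\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35Q89, 35F21, 35K55, 35B65}

\section{Introduction}

This paper concerns the regularity of solutions to the Mean Field Game (MFG) system
\begin{equation}\label{mfg}
\begin{cases}
-\partial_tu-\Delta u+H(Du)=f(m) & \text{in } Q_T=\T\times(0,T),\\
\partial_tm-\Delta m-\dive\big(m\,DH(Du)\big)=0 & \text{in } Q_T,\\
m(\cdot,0)=m_0,\qquad u(\cdot,T)=u_T & \text{in } \T,
\end{cases}
\end{equation}
where $f$ is nondecreasing and possibly unbounded, and
\begin{equation}\label{H}
H(p)=\frac1\gamma\big(\mu^2+|p|^2\big)^{\gamma/2},\qquad \gamma>1,\quad 0\le\mu\le1 .
\end{equation}
Our goal is to show that $m$ is bounded and $u$ is Lipschitz continuous, for large data and any horizon $T$. Higher regularity then follows from linear theory.

Systems of this kind were introduced by Lasry and Lions \cite{LL}. For the coupling $f(m)=m^\alpha$ they have weak solutions for all $\alpha>0$, see \cite{CGPT,Por}. Whether these are regular is a basic open question, and it has driven much of the recent work on Hamilton-Jacobi (HJ) equations with unbounded right-hand side. In that direction, Cirant and Goffi obtained Lipschitz bounds \cite{CG} and maximal $L^q$-regularity \cite{CGmax}. The superquadratic theory was completed by Cirant \cite{Cir} and, at the endpoint, by Kong and Zeng \cite{KZ}.

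Much less is known for the system; we refer to \cite{Gof} for a recent survey. In dimension $d\ge3$, all powers $\alpha$ are known to be admissible in two situations. One is the weakly coercive range, where $\gamma$ is below $\frac{d+2}{d+1}$. The other is the single value $\gamma=2$, treated by Cardaliaguet, Lasry, Lions and Porretta \cite{CLLP} through the Hopf-Cole transformation. For the remaining exponents $\alpha$ has to be small. After the works of Gomes, Pimentel and S\'anchez-Morgado \cite{GPSsub,GPSsup}, the best conditions are those of \cite{CGmax} and \cite[Section 3.2]{Gof}. With $\gamma'=\gamma/(\gamma-1)$, they read
\begin{equation}\label{known}
\alpha<\frac{\gamma' d}{(d-2)(d+2-\gamma')}\quad(\gamma\le2),\qquad
\alpha<\frac{\gamma'\,[(d+2)(\gamma-1)-2]}{(d+2-\gamma')\,[d(\gamma-1)-2]}\quad(\gamma>2).
\end{equation}
Each of them implies $(d-\gamma')\alpha<\gamma'$, which is the limit imposed by scaling on the classical second order estimate. Both thresholds tend to $2/(d-2)$ as $\gamma\to2$, although no restriction is needed at $\gamma=2$. Cirant and Goffi conjectured, after Theorem 1.4 of \cite{CGmax}, that no restriction on $\alpha$ is ever needed.

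We show that the quadratic case is not isolated. Throughout, $d\ge2$, $\T=\R^d/\mathbb Z^d$, $H$ is given by \eqref{H}, and
\begin{equation}\label{data}\tag{D}
\begin{gathered}
u_T,m_0\in C^\infty(\T),\qquad m_0>0,\qquad \int_\T m_0=1,\\
f\in C([0,\infty))\cap C^\infty((0,\infty)),\qquad f'\ge0 .
\end{gathered}
\end{equation}
A \emph{regular} solution (Definition \ref{reg}) has a positive H\"older continuous density $m$ and a classical value function $u$. If $\mu>0$, both belong to $C^\infty(\overline Q_T)$.

Our first result applies to every $\gamma>1$. Set
\begin{equation}\label{nstar}
n_*=\frac{\gamma^2}{(\gamma-2)^2}\quad\text{if }\alpha\le1,\qquad\qquad
n_*=\min\left\{\frac{\gamma^2}{(\gamma-2)^2},\ \frac{3\alpha-1}{\alpha-1}\right\}\quad\text{if }\alpha>1,
\end{equation}
so that $n_*\in(1,+\infty]$.

\begin{thm}\label{power}
Assume \eqref{data} with $f(m)=m^\alpha$, $\alpha>0$. If
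\begin{equation}\label{cond}
(d-\gamma')\,\alpha<\gamma'\,n_*,
\end{equation}
then \eqref{mfg} has a unique regular solution.
\end{thm}

Thus the scaling limit of the second order estimate is exceeded by the factor $n_*$, which does not depend on the dimension. Since $\gamma'\gamma^2\ge27/4$, every $\alpha\le1$ is allowed as soon as $(\gamma-2)^2d\le 27/4$. For the linear coupling $f(m)=m$, the largest admissible dimension changes as follows.
\begin{center}
\begin{tabular}{c|ccccc}
 & every $\gamma\in(1,2)$ & $\gamma=3/2$ & $\gamma=5/2$ & $\gamma=3$ & $\gamma=4$\\ \hline
by \eqref{known} & $4$ & $5$ & $3$ & $2$ & $2$\\
by \eqref{cond} & $18$ & $29$ & $43$ & $14$ & $6$
\end{tabular}
\end{center}
For the first column, write $\gamma'=2+\tau$ with $\tau>0$. Then \eqref{cond} becomes $d<2\tau+8+12/\tau+8/\tau^2$, and the right-hand side exceeds $18$ because $\tau(\tau-2)(\tau-3)+4>0$.

\medskip

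Our second result removes every growth condition on the coupling.

\begin{thm}\label{all}
There is an absolute constant $c_0>0$ with the following property. If
\[
|\gamma-2|\le \frac{c_0}{d},
\]
then \eqref{mfg} has a unique regular solution for every $T>0$ and all $f,m_0,u_T$ satisfying \eqref{data}.
\end{thm}

This covers all powers $m^\alpha$, and also couplings such as $e^m$. Note that for $\gamma\ne2$ the Hessian $D^2H(p)$ tends to zero or to infinity as $|p|\to\infty$. Hence $H$ is far from every quadratic form in the region where a singularity would form, however small $|\gamma-2|$ is.

\medskip

The proof of Theorem \ref{power} uses the following quantitative complement to the Lipschitz estimates of \cite{CG}.

\begin{thm}\label{lip}
Let $\mu>0$, and let $u\in C^\infty(\overline Q_T)$ solve $-\partial_tu-\Delta u+H(Du)=F$ with $u(\cdot,T)=u_T$. For every $\eta>0$ there is $C$, depending only on $\eta,d,\gamma,T$ and $\|u_T\|_{C^2}$, such that
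\[
\|Du\|_{L^\infty(Q_T)}\le C\big(1+\|F\|_{L^\infty(Q_T)}\big)^{\frac1\gamma+\eta}.
\]
\end{thm}

The functions $u=K^{1/\gamma}(T-t)\sin(2\pi x_1)$, $K\to\infty$, show that the exponent cannot be smaller than $1/\gamma$.

We do not settle the conjecture in full. It remains open for \eqref{mfg} when $\gamma$ is far from $2$ and \eqref{cond} fails, and we do not treat the more general Hamiltonians of \cite{CGmax}.

\medskip

Section \ref{basic} explains the ideas and their origin, and fixes the notation. Theorem \ref{lip} is proved in Section \ref{slip}. The a priori bounds behind Theorems \ref{power} and \ref{all} are derived in Sections \ref{spower} and \ref{sall}, and both proofs are concluded in Section \ref{exun}. Two standard facts are recalled in the appendix.

\section{Heuristics, regular solutions and basic identities}\label{basic}

\subsection{Heuristic derivation of the estimates}

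Write $b=DH(Du)$ and $P=f(m)$. The classical second order estimate (see \cite{GPSsub,CGmax}) says that $t\mapsto\int_\T m\,\Delta u$ is increasing, and it controls $\iint f'(m)|Dm|^2$. In first order games one may replace the weight $m$ by any higher power: this is the mechanism behind the displacement convexity of Gomes and Seneci \cite{GS}. With diffusion, the weight $m^n$ produces the cubic term $-n(n-1)m^{n-2}|Dm|^2\Delta u$, which has the wrong sign where $\Delta u>0$.

To correct this we introduce $Z=P+2\Delta u$. For $f(m)=m^\alpha$ one finds
\begin{equation}\label{PZ}
\begin{aligned}
\partial_tP-\Delta P-b\cdot DP&=\alpha P\dive b-f''(m)|Dm|^2,\\
-\partial_tZ-\Delta Z+b\cdot DZ&=-\alpha P\dive b+f''(m)|Dm|^2-2\Tr\big(D^2H\,(D^2u)^2\big).
\end{aligned}
\end{equation}
If $\gamma=2$, then $\dive b=(Z-P)/2$, so the zero order terms pull $P$ and $Z$ towards each other. This suggests weighting $m\,\Delta u$ by a power of $\max\{P,Z\}$. If $\gamma\ne2$, then $\dive b$ is a positive multiple of $Z-P$ plus an error. Since $H$ is radial, the error involves a single entry of $D^2u$, and the last term of \eqref{PZ} absorbs it with a constant independent of $d$. This leads to $n_*$.

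For rapidly growing $f$ the term $f''|Dm|^2$ is too large, and we use first derivatives instead. When $\gamma=2$, the Hopf-Cole unknowns of \cite{CLLP} are exponentials of $u$ and of $u+2\log m$. The gradients of these two functions solve a backward and a forward equation, coupled through $f'\ge0$. For $\gamma\ne2$ we replace the second gradient by the vector field $Du+2D\log m/\sigma$, where $\sigma$ is a function of $Du$ and $D\log m$ that follows the local size of $D^2H$. We then integrate against $m$ a function that is concave in the backward variable and convex in the forward one. The use of such special functions is borrowed from Burkholder's method for martingale inequalities \cite{Bur}.

\subsection{Regular solutions and notation}

\begin{defn}\label{reg}
A pair $(u,m)$ is a \emph{regular} solution to \eqref{mfg} if $u\in W^{2,1}_q(Q_T)$ for all $q<\infty$, $m$ is positive and H\"older continuous on $\overline Q_T$ with $Dm\in L^2(Q_T)$, the data are attained, the first equation holds a.e.\ and the second holds in the weak sense.
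\end{defn}

By Schauder theory \cite{LSU}, $u$ is then a classical solution. If $\mu>0$, a bootstrap gives $u,m\in C^\infty(\overline Q_T)$.

Until Section \ref{exun} we take $\mu>0$ and work with smooth solutions. Unless otherwise stated, $c,C$ are positive constants depending on $d,\gamma,T,f$, on bounds for $\|u_T\|_{C^2}$ and $\|\log m_0\|_{C^2}$, and on the exponents in use. \emph{They never depend on $\mu$.} We write $\int$ and $\iint$ for integrals over $\T$ and $Q_T$. Note that $\int m(t)=1$ for all $t$. Besides $b$ and $P$ we use
\begin{equation}\label{A}
A=D^2H(Du)=a\,(I+e\,\nu\otimes\nu),\qquad a=(\mu^2+|Du|^2)^{\frac{\gamma-2}2},
\end{equation}
where $\nu$ is a unit vector parallel to $Du$, and $e=(\gamma-2)|Du|^2/(\mu^2+|Du|^2)$ lies between $0$ and $\gamma-2$. The Legendre transform $L$ of $H$ satisfies, uniformly in $\mu$,
\begin{equation}\label{L}
\begin{gathered}
c|v|^{\gamma'}-C\le L(v)\le |v|^{\gamma'},\qquad |L(v+v')-L(v)|\le C(1+|v|+|v'|)^{\gamma'-1}|v'|,\\
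L(b)=b\cdot Du-H(Du)\ge c|Du|^\gamma-C.
\end{gathered}
\end{equation}

\subsection{Two identities}

\begin{lemma}
Let $(u,m)$ be a smooth solution to \eqref{mfg}. For $C^2$ functions $\phi=\phi(u)$, $\theta=\theta(m)$ and $\chi=\chi(Du)$,
\begin{align}
\frac d{dt}\int m\,\phi&=\int m\big[\phi''|Du|^2-\phi'\,(P+L(b))\big],\label{id0}\\
\frac d{dt}\int\theta\chi&=\int\theta\Tr\big(D^2\chi\,(D^2u)^2\big)-\theta''\chi|Dm|^2+(m\theta'-\theta)\chi\dive b-\theta\,D\chi\cdot DP.\label{id1}
\end{align}
Here $D\chi$ and $D^2\chi$ denote derivatives in $p$, evaluated at $Du$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{id0} is $\int m(\partial_t+\Delta-b\cdot D)\phi(u)$, and we use the HJ equation. For \eqref{id1}, insert
\[
\partial_tm=\Delta m+b\cdot Dm+m\dive b,\qquad \partial_tDu=-\Delta Du+D^2u\,b-DP,
\]
and integrate the two Laplacians by parts. The mixed terms cancel. The transport terms add up to $\int b\cdot D[\theta(m)\chi(Du)]=-\int\theta\chi\dive b$.
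\end{proof}

\section{Lipschitz bounds}\label{slip}

We compare the values of $u$ at two points by bending an optimal trajectory, as in \cite{Cir}, and we iterate the comparison on the slope. Related arguments give H\"older bounds in \cite{CC}, and slowly growing bounds for the velocity of deterministic minimizers in \cite{KKS}.

\begin{proof}[Proof of Theorem \ref{lip}]
Let $K=1+\|F\|_\infty$, so that $\|u\|_\infty\le CK$. View $u$ as a periodic function on $\R^d$ and set
\[
\omega(\lambda)=\sup_{x,h,t}\big\{u(x+h,t)-u(x,t)-\lambda|h|\big\}\in[0,CK].
\]

\textbf{Step 1.} We claim that there is $C_1=C_1(\gamma)\ge2$ such that
\begin{equation}\label{iter}
\omega(C_1\lambda)\le2K\lambda^{-\gamma}\omega(\lambda)\qquad\text{whenever }\lambda\ge\max\{K^{1/\gamma},\|Du_T\|_\infty\}.
\end{equation}
We may assume $\omega(\lambda)>0$. Put $\tau=\omega(\lambda)\lambda^{-\gamma}$. We have to show that
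\begin{equation}\label{goal}
u(x+h,t)-u(x,t)\le2K\tau+C_1\lambda|h|.
\end{equation}
If $|h|\ge\omega(\lambda)/\lambda$, the left-hand side is at most $2\lambda|h|$. So let $|h|\le\omega(\lambda)/\lambda=\tau\lambda^{\gamma-1}$.

Let $W$ be a Brownian motion. For a bounded adapted control $v$, let $dX_s=-v_s\,ds+\sqrt2\,dW_s$ with $X_t=x$. It\^o's formula gives, for $t\le t'\le T$,
\begin{equation}\label{dpp}
u(x,t)\le\E\Big[\int_t^{t'}\big(L(v_s)+F(X_s,s)\big)\,ds+u(X_{t'},t')\Big],
\end{equation}
with equality for $v_s=DH(Du(X_s,s))$. From now on $v$ is this optimal control.

If $t+\tau>T$, we use the same control from $x+h$ up to time $T$ and obtain \eqref{goal} at once. Otherwise we take $t'=t+\tau$. Comparing $v$ with the zero control in \eqref{dpp}, we get
\[
\E\int_t^{t'}L(v_s)\,ds\le2K\tau+\omega(\lambda)+\lambda\,\E\int_t^{t'}|v_s|\,ds .
\]
By \eqref{L} and Young's inequality, $\E\int_t^{t'}|v_s|^{\gamma'}ds\le C\lambda^\gamma\tau$. The control $v+h/\tau$ steers $x+h$ to the same final point $X_{t'}$. Therefore, by \eqref{L} and H\"older's inequality,
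\[
u(x+h,t)-u(x,t)\le2K\tau+C\frac{|h|}\tau\,\E\int_t^{t'}\big(1+|v_s|+\lambda^{\gamma-1}\big)^{\gamma'-1}ds\le2K\tau+C\lambda|h|.
\]
This proves \eqref{iter}.

\textbf{Step 2.} Let $\Lambda=\|Du\|_\infty$ and $\delta\in(0,1/2)$. It is enough to bound $\Lambda$ by a constant $C_\delta$ under the assumption $K\le\Lambda^{\gamma(1-2\delta)}$. Put $\lambda=\Lambda^{1-\delta}$; we may suppose $\lambda\ge\|Du_T\|_\infty$. Fix an integer $j\ge3/\delta$. Iterating \eqref{iter},
\[
\omega(C_1^j\lambda)\le C(2\Lambda^{-\gamma\delta})^j\Lambda^\gamma\le C2^j\Lambda^{-2\gamma}.
\]
Since $|\partial_tu+\Delta u|\le C\Lambda^\gamma$, heat kernel estimates give $[Du(\cdot,t)]_{C^{1/2}}\le C\Lambda^\gamma$. Take a point where $|Du|=\Lambda$, and an increment of length $r=\Lambda^{-2\gamma}$ in the direction of $Du$. We find
\[
\Lambda\le C_1^j\lambda+r^{-1}\omega(C_1^j\lambda)+C\Lambda^\gamma r^{1/2}\le C_1^j\Lambda^{1-\delta}+C2^j,
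\]
and so $\Lambda\le C_\delta$.
\end{proof}

\section{A priori estimates: power couplings}\label{spower}

In this section $f(m)=m^\alpha$ and $(u,m)$ is a smooth solution to \eqref{mfg}. We fix $1<n<n_*$ and set
\[
s=\frac{n-1}\alpha,\qquad Z=P+2\Delta u,\qquad E=\Tr\big(A(D^2u)^2\big).
\]
The condition $n<n_*$ is equivalent to the two inequalities
\begin{equation}\label{two}
\kappa:=(n-1)\frac{(\gamma-2)^2}{4(\gamma-1)}<1,\qquad(\alpha-1)s<2 .
\end{equation}

\subsection{A weighted second order estimate}

The radial symmetry of $H$ enters through the following inequality.

\begin{lemma}\label{alg}
We have $E\ge\min\{1,\gamma-1\}\,a|D^2u|^2$ and $(n-1)\,\Delta u\,\dive b\ge-\kappa E$.
\end{lemma}

\begin{proof}
By \eqref{A}, $E=a(|D^2u|^2+e|D^2u\,\nu|^2)$. This gives the first claim, and also $E\ge a(1+e)\xi^2$ with $\xi=D^2u\,\nu\cdot\nu$. Since $\dive b=a(\Delta u+e\xi)$,
\[
\Delta u\,\dive b\ge-\frac{ae^2\xi^2}4\ge-\frac{e^2}{4(1+e)}E.
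\]
For $e$ between $0$ and $\gamma-2$, the quotient $e^2/(1+e)$ is largest at $e=\gamma-2$.
\end{proof}

\begin{prop}\label{mono}
There is $c=c(n,\alpha,\gamma)>0$ such that
\[
\frac d{dt}\int m\,\Delta u\,\max\{P,Z\}^s\ \ge\ c\int m\max\{P,Z\}^sE+\big|Dm^{\frac{n+\alpha}2}\big|^2 .
\]
\end{prop}

\begin{proof}
The first equation in \eqref{PZ} is the equation for $m$ multiplied by $f'(m)$. The Laplacian of the HJ equation reads
\[
(-\partial_t-\Delta+b\cdot D)\Delta u=\Delta P-E,
\]
and combining the two gives the second equation in \eqref{PZ}.

Consider, on $(0,\infty)\times\R$, the function
\[
G(m,Z)=m\,(Z-m^\alpha)\max\{m^\alpha,Z\}^s .
\]
Along the solution it equals $2m\,\Delta u\max\{P,Z\}^s$. It is $C^1$, and it is smooth up to the curve $\{Z=m^\alpha\}$ from either side. Hence $G_m$ and $G_Z$ are Lipschitz functions of $x$. Their gradients are given a.e.\ by the chain rule, where on $\{Z=P\}$ we use the formulas from the side $Z\le P$. We insert the equations for $m$ and $Z$ in $\frac d{dt}\int G$ and integrate by parts. The terms with $G_{mZ}$ cancel, and we are left with
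\begin{equation}\label{dG}
\frac d{dt}\int G=\int G_{ZZ}|DZ|^2+\Gamma\,|Dm|^2+2G_ZE+N\dive b,
\end{equation}
where $\Gamma=-G_{mm}-f''G_Z$ and $N=mG_m+\alpha PG_Z-G$.

On $\{Z\le P\}$ we have $G=m^n(Z-m^\alpha)$. Thus $G_Z=m^n$, $G_{ZZ}=0$, and
\[
\Gamma=n(n-1)m^{n-2}(P-Z)+2n\alpha\,m^{n+\alpha-2},\qquad N=2(n-1)m^n\Delta u.
\]
On $\{Z>P\}$ we have $G=m(Z-m^\alpha)Z^s$. With $\vartheta=P/Z\in(0,1)$,
\begin{gather*}
G_Z=mZ^s\big(1+s(1-\vartheta)\big),\qquad G_{ZZ}=s\,mZ^{s-1}\big(s+1-(s-1)\vartheta\big),\\
\Gamma=\alpha\,m^{\alpha-1}Z^s\big(2-(\alpha-1)s(1-\vartheta)\big),\qquad N=2(n-1)\,\vartheta\,mZ^s\Delta u .
\end{gather*}
In both regions $G_{ZZ}\ge0$. Since $mP^s=m^n$, \eqref{two} gives $\Gamma\ge c\,m^{n+\alpha-2}$. Finally, by Lemma \ref{alg},
\[
2G_ZE+N\dive b\ge2(1-\kappa)\,m\max\{P,Z\}^sE .
\]
The assertion follows from \eqref{dG}.
\end{proof}

It remains to control the monotone quantity at the two ends of the time interval.

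\begin{prop}\label{H1}
We have $\displaystyle\iint\big|Dm^{\frac{n+\alpha}2}\big|^2+m^{n+\alpha}\le C$.
\end{prop}

\begin{proof}
Let $\cD=\iint m^nE+|Dm^{\frac{n+\alpha}2}|^2$. By Lemma \ref{ehr}, for every $\delta>0$,
\begin{equation}\label{low}
\iint m^{n+\alpha}\le\delta\cD+C_\delta .
\end{equation}

\textbf{Step 1. The initial time.} Since $P\ge0$, we have $u\ge-C$. Apply \eqref{id0} with $\phi(u)=u$, and also test the HJ equation with the solution of the heat equation starting from $m_0$. This gives
\[
\iint m^{1+\alpha}-C\le\int u(0)\,m_0\le C+C\iint m^\alpha .
\]
Hence $\iint m^{1+\alpha}\le C$ and $\|u(0)\|_{L^1}\le C$. Because $Z>P$ exactly where $\Delta u>0$, at $t=0$ we have
\[
\int m\,\Delta u\max\{P,Z\}^s\ge\int m_0^n\,\Delta u(0)=\int u(0)\,\Delta(m_0^n)\ge-C .
\]
At $t=T$ the function $\Delta u$ is bounded. Proposition \ref{mono} therefore yields
\begin{equation}\label{DT}
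\cD\le C+C\int m(T)^n .
\end{equation}

\textbf{Step 2. The final time.} Let $r\ge1+\|Du_T\|_\infty$. Take a smooth cut-off $0\le\chi\le1$, equal to $1$ for $|p|\le r$ and to $0$ for $|p|\ge2r$, with $|D^2\chi|\le Cr^{-2}$. We use \eqref{id1} with $\theta=m^n$. After an integration by parts, the second and third terms there add up to
\[
-n(n-1)\int\chi\big(m^{n-2}|Dm|^2+m^{n-1}b\cdot Dm\big)-(n-1)\int m^nD^2u\,b\cdot D\chi .
\]
On the support of $\chi$ we have $|b|\le C_r$. On $\{r\le|Du|\le2r\}$, Lemma \ref{alg} gives $r^{-2}|D^2u|^2\le Cr^{-\gamma}E$. So, by Young's inequality,
\[
\frac d{dt}\int m^n\chi(Du)\le Cr^{-\gamma}\int m^nE+C_r\int\big(m^n+m^n|DP|\big),
\]
where $C$ does not depend on $r$. Moreover $m^n|DP|\le Cm^{\frac{n+\alpha}2}|Dm^{\frac{n+\alpha}2}|$ and $\chi(Du_T)=1$. We integrate in time, choose $r$ large, and then use Young's inequality and \eqref{low}. The outcome is $\int m(T)^n\le\delta\cD+C_\delta$ for every $\delta>0$. We conclude by \eqref{DT} and \eqref{low}.
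\end{proof}

\subsection{Boundedness of the density}

\begin{prop}\label{bound1}
If \eqref{cond} holds, then $\|m\|_{L^\infty(Q_T)}\le C$.
\end{prop}

\begin{proof}
By \eqref{cond} we can choose $n\in(1,n_*)$ and $\eta\in(0,1)$ with
\begin{equation}\label{sub}
(d+\eta)\Big(\frac1{\gamma'}+\eta\Big)<\frac{n+\alpha}\alpha .
\end{equation}
Let $K=1+\|m\|_\infty^\alpha$ and $\beta=1+\|b\|_\infty$. Theorem \ref{lip} gives $\beta\le CK^{1/\gamma'+\eta}$. By Proposition \ref{H1} and the Sobolev inequality,
\[
\int_0^T\|m(t')\|_{L^q}^{n+\alpha}\,dt'\le C,\qquad q=\frac{(n+\alpha)d}{d-2+\eta}.
\]
If $t\le\beta^{-2}$, Lemma \ref{smooth} gives $\|m(t)\|_\infty\le C\|m_0\|_\infty$. If $t>\beta^{-2}$, it gives
\[
\|m(t)\|_\infty^{n+\alpha}\le C\beta^{d-2+\eta}\|m(t')\|_{L^q}^{n+\alpha}\qquad\text{for }\tfrac12\beta^{-2}\le t-t'\le\beta^{-2}.
\]
Averaging over these $t'$, we obtain $\|m\|_\infty^{n+\alpha}\le C\beta^{d+\eta}$. Thus
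\[
K^{(n+\alpha)/\alpha}\le CK^{(d+\eta)(1/\gamma'+\eta)},
\]
and $K\le C$ by \eqref{sub}.
\end{proof}

\section{A priori estimates: couplings of arbitrary growth}\label{sall}

Now $f$ only satisfies \eqref{data}. We set
\[
\eps=|\gamma-2|,\qquad k=4d\ge8,
\]
and assume $k\eps\le4c_0$. The absolute constant $c_0\le1/16$ is fixed in Lemma \ref{Psi}.

\subsection{An identity for the two gradients}

For a $C^2$ function $\Psi$ of $(p,\psi)\in\R^d\times\R^d$, let $\Psi''[\xi,\zeta]$ denote its second derivative in the direction $(\xi,\zeta)$.

\begin{lemma}\label{grad}
Let $(u,m)$ be a smooth solution to \eqref{mfg} and $\psi=D\log m$. At each point, let $\partial_i$ be the derivatives along an orthonormal basis of eigenvectors of $A$, with eigenvalues $\lambda_i$. Put $\xi_i=\partial_iDu$ and $\zeta_i=\partial_i\psi$. Then
\[
\frac d{dt}\int m\,\Psi(Du,\psi)=\int m\sum_i\Big(\Psi''\big[\xi_i,-\tfrac{\lambda_i}2\xi_i\big]-\Psi''\big[0,\zeta_i+\tfrac{\lambda_i}2\xi_i\big]\Big)-\int m^2f'(m)\,\psi\cdot D_p\Psi .
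\]
\end{lemma}

\begin{proof}
Let $\mathcal T=\partial_t-(b+\psi)\cdot D$. Since $\partial_tm=\dive(m(b+\psi))$, we have $\frac d{dt}\int m\varphi=\int m\,\mathcal T\varphi$ for smooth $\varphi$. Differentiate in $x_l$ the HJ equation and the equation
\[
\partial_t\log m=\dive\psi+|\psi|^2+b\cdot\psi+\dive b.
\]
With $u_l=\partial u/\partial x_l$, this gives
\[
m\,\mathcal Tu_l=-\dive(mDu_l)-m^2f'(m)\psi_l,\qquad m\,\mathcal T\psi_l=\dive\big(m(D\psi_l+A\,Du_l)\big).
\]
Multiply by $\Psi_{p_l}$ and $\Psi_{\psi_l}$ respectively, sum, and integrate by parts. Apart from the term with $f'$, the integrand is $m$ times the sum over $i$ of the bilinear form $D^2\Psi$ evaluated at $(\xi_i,\zeta_i)$ and $(\xi_i,-\zeta_i-\lambda_i\xi_i)$. These two vectors are the sum and the difference of $(\xi_i,-\frac{\lambda_i}2\xi_i)$ and $(0,\zeta_i+\frac{\lambda_i}2\xi_i)$.
\end{proof}

\subsection{Construction of the special function}

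In this subsection $c$ and $C$ are \emph{absolute} constants. For $y,z\in\R^{d+1}\setminus\{0\}$ set
\[
B(y,z)=|z|^k-|y|^k+\delta_0\big(|y|^{k-2}|z|^2-|y|^{3/2}|z|^{k-3/2}\big),\qquad\delta_0=2^{-7},
\]
and $M=\max\{|y|,|z|\}$. The power $3/2$ makes $B$ very concave near $y=0$. This will compensate for the degeneracy of $D^2H$.

\begin{lemma}\label{B}
We have $B(y,y)=0$, $B\ge-2|y|^k$, and
\begin{gather}
|B_z|\le CkM^{k-1},\qquad|B_{yz}|\le CkM^{k-2},\qquad|B_{zz}|\le Ck^2M^{k-2},\label{B1}\\
B_{zz}\ge cM^{k-2}I,\qquad-B_{yy}\ge cM^{k-2}(M/|y|)^{1/2}I,\label{B2}\\
(z-y)\cdot(B_y+B_z)\ge cM^{k-2}|z-y|^2.\label{B3}
\end{gather}
Matrices are measured in the operator norm.
\end{lemma}

\begin{proof}
Only \eqref{B2} and \eqref{B3} need an argument. Write $B=|y|^kg(|z|/|y|)=-|z|^kh(|y|/|z|)$, with
\[
g(\tau)=\tau^k-\delta_0\tau^{k-3/2}+\delta_0\tau^2-1,\qquad h(\tau)=\tau^k-\delta_0\tau^{k-2}+\delta_0\tau^{3/2}-1 .
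\]
The eigenvalues of $B_{zz}$ are $|y|^{k-2}$ times $g''$ and $g'/\tau$. Those of $-B_{yy}$ are $|z|^{k-2}$ times $h''$ and $h'/\tau$. Each of these four expressions has three terms, and only the middle one is negative. For $\tau\ge1/8$ its size is at most half of the first term, because $\delta_0\max\{\tau^{-3/2},\tau^{-2}\}\le1/2$. For $\tau\le1/8$ its size is at most $\delta_0k^28^{4-k}\le\delta_0/64$, which is less than half of the last term. Hence
\[
\min\{g'',g'/\tau\}\ge c(\tau^{k-2}+1),\qquad\min\{h'',h'/\tau\}\ge c(\tau^{k-2}+\tau^{-1/2}),
\]
and \eqref{B2} follows.

The same bounds show that $B_z=\beta_1z$ and $B_y=-\beta_2y$ with $\beta_1,\beta_2\ge cM^{k-2}$. By homogeneity let $|y|=1$ and $|z|=\tau$. Then
\[
(z-y)\cdot(B_y+B_z)=(\beta_1\tau-\beta_2)(\tau-1)+(\beta_1+\beta_2)(\tau-y\cdot z),
\]
and
\[
\beta_1\tau-\beta_2=k(\tau^{k-1}-1)+\delta_0\big[2\tau+(k-2)\tau^2\big]-\delta_0\big[(k-\tfrac32)\tau^{k-5/2}+\tfrac32\tau^{k-3/2}\big].
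\]
Both brackets lie between $k$ and $k\tau^{k-1}$. So
\[
(\beta_1\tau-\beta_2)(\tau-1)\ge(\tau^{k-1}-1)(\tau-1)\ge M^{k-2}(\tau-1)^2.
\]
Since $|z-y|^2=(\tau-1)^2+2(\tau-y\cdot z)$, we obtain \eqref{B3}.
\end{proof}

Identify $\R^d$ with $\{0\}\times\R^d\subset\R^{d+1}$. For $(p,\psi)\in\R^d\times\R^d$ define
\begin{equation}\label{vars}
y=(\mu,p),\qquad R=\big(|y|^{2\gamma-2}+|\psi|^2\big)^{\frac1{2\gamma-2}},\qquad\sigma=R^{\gamma-2},\qquad z=y+\frac{2\psi}\sigma,\qquad\rho=\Big(\frac R{|y|}\Big)^{1/4},
\end{equation}
and
\[
\Psi(p,\psi)=B(y,z).
\]
This function is smooth, as $|y|,|z|\ge\mu>0$. We have $|y|\le R$ and $|\psi|/\sigma\le R$. Moreover, either $|y|\ge R/2$ or $|\psi|/\sigma\ge R/\sqrt2$. It follows that
\begin{equation}\label{MR}
R/2\le M\le3R,\qquad\rho\ge1.
\end{equation}
By \eqref{A}, each eigenvalue $\lambda$ of $D^2H(p)$ lies between $(1-\eps)|y|^{\gamma-2}$ and $(1+\eps)|y|^{\gamma-2}$. Since $|x^{\pm\eps}-1|\le4\eps x^{1/4}$ for $x\ge1$, we get
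\begin{equation}\label{eig}
|\lambda/\sigma-1|\le C\eps\rho .
\end{equation}

\begin{lemma}\label{Psi}
If $c_0$ is small enough, then for all $\xi,\zeta\in\R^d$ and every eigenvalue $\lambda$ of $D^2H(p)$,
\[
\Psi''[0,\zeta]\ge cM^{k-2}\frac{|\zeta|^2}{\sigma^2},\qquad\Psi''\big[\xi,-\tfrac\lambda2\xi\big]\le-cM^{k-2}\rho^2|\xi|^2,\qquad\psi\cdot D_p\Psi\ge0 .
\]
\end{lemma}

\begin{proof}
Let primes denote derivatives along a fixed direction $(\xi,\zeta)$, and put $w=|\xi|+|\zeta|/\sigma$. The function $S=|y|^{2\gamma-2}+|\psi|^2=\sigma^2R^2$ satisfies
\[
|S'|\le CS\,\frac wR,\qquad|S''|\le C\big(|y|^{2\gamma-4}|\xi|^2+|\zeta|^2\big)\le CS\,\frac{\rho^2|\xi|^2+w^2}{R^2}.
\]
Now $1/\sigma$ is a power of $S$ whose exponent has modulus at most $\eps$. Using $|\psi|\le\sigma R$, we deduce
\begin{equation}\label{zz}
\Big|z'-\xi-\frac{2\zeta}\sigma\Big|\le C\eps\,\frac{|\psi|}{\sigma R}\,w\le C\eps w,\qquad|z''|\le C\eps\,\frac{\rho^2|\xi|^2+w^2}R .
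\end{equation}
By the chain rule,
\[
\Psi''[\xi,\zeta]=B_{yy}(\xi,\xi)+2B_{yz}(\xi,z')+B_{zz}(z',z')+B_z\cdot z''.
\]
We apply \eqref{zz}, \eqref{MR} and Lemma \ref{B} in three directions.

In the direction $(0,\zeta)$ we have $|z'|\ge|\zeta|/\sigma$ for small $\eps$. Hence
\[
\Psi''[0,\zeta]\ge(c-Ck\eps)M^{k-2}|\zeta|^2/\sigma^2 .
\]
In the direction $(\xi,-\frac\lambda2\xi)$, \eqref{eig} gives $w\le C\rho|\xi|$ and $|z'|\le C\eps\rho|\xi|$. Hence
\[
\Psi''\big[\xi,-\tfrac\lambda2\xi\big]\le\big(-c+Ck\eps+Ck^2\eps^2\big)M^{k-2}\rho^2|\xi|^2 .
\]
In the direction $(\psi,0)$ we have $|z'-\psi|\le C\eps|\psi|^2/(\sigma R)$. As $\psi=\frac\sigma2(z-y)$,
\[
\psi\cdot D_p\Psi=\psi\cdot(B_y+B_z)+(z'-\psi)\cdot B_z\ge(c-Ck\eps)M^{k-2}|\psi|^2/\sigma .
\]
All three claims follow if $k\eps$ is below an absolute constant.
\end{proof}

\subsection{Boundedness of the density}

From here on, constants may again depend on the data, so $M^{k-2}$ and $R^{k-2}$ are comparable.

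\begin{prop}\label{bound2}
If $|\gamma-2|\le c_0/d$, every smooth solution to \eqref{mfg} satisfies $\|m\|_{L^\infty(Q_T)}\le C$.
\end{prop}

\begin{proof}
We evaluate the quantities \eqref{vars} at $(p,\psi)=(Du,D\log m)$ and define
\[
X=\rho\,|D^2u|+\frac{|D\psi|}\sigma,\qquad\cD=\iint mR^{k-2}X^2,\qquad\mathcal I=1+\iint mR^k,\qquad j=\frac k{\gamma-1}.
\]
Since $k\eps\le1/4$, we have $j\ge k-1>d$. Note also that
\begin{equation}\label{psij}
|\psi|^{j-2}\le R^{k-2}/\sigma^2,\qquad|\dive b|\le C\sigma X,
\end{equation}
the latter by \eqref{eig}. We first show that $\cD+\mathcal I\le C$.

\textbf{Step 1. $\cD\le C\mathcal I$.} By Lemmas \ref{grad} and \ref{Psi}, and because $f'\ge0$ and $\lambda_i\le C\sigma\rho$,
\[
\frac d{dt}\int m\Psi\le-c\int mR^{k-2}X^2 .
\]
At $t=T$ we have $\Psi\ge-2|y|^k\ge-C$. Let $l=k-\gamma+1$. From $B(y,y)=0$ and \eqref{B1} we get $|\Psi|\le CR^{k-1}|z-y|\le CR^l|\psi|$. At $t=0$ the field $\psi$ is bounded, and so
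\begin{equation}\label{D0}
\cD\le C+C\int|y(0)|^l .
\end{equation}
Take $0\le\theta\in C_c^\infty((0,\infty))$ equal to $1$ on the range of $m_0$. We apply \eqref{id1} with this $\theta$ and the convex function $\chi=|y|^l$. On the support of $\theta$, the quantities $m$, $1/m$ and $f'(m)$ are bounded. Thus
\[
-\frac d{dt}\int\theta(m)|y|^l\le C\int m\big(|y|^l|\psi|^2+|y|^l|\dive b|+|y|^{l-1}|\psi|\big).
\]
We have $|y|^l\sigma\le R^{k-1}$ and $|y|^{l-1}|\psi|\le R^{k-1}$. Since $m\psi=Dm$,
\[
\int m|y|^l|\psi|^2=-\int m\dive(|y|^l\psi)\le C\int mR^{k-1}X .
\]
Integrating in time, we find
\[
\int|y(0)|^l\le C+C\iint mR^{k-1}(X+1)\le C\sqrt{\cD\,\mathcal I}+C\mathcal I.
\]
With \eqref{D0}, this proves $\cD\le C\mathcal I$.

\textbf{Step 2. Moments of $u$.} Adding constants to $f$ and $u_T$ changes neither $m$ nor $Du$. By \eqref{L} and the maximum principle, we may therefore assume that
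\[
u\ge1,\qquad f\ge0,\qquad\tfrac12P+L(b)\ge c\,(1+|Du|^\gamma).
\]
Let $N=k(k+1)$. We claim that
\begin{equation}\label{umom}
\iint m\,u^N\le C\,\mathcal I^{1-1/k}.
\end{equation}
We have $(N-1)|Du|^2\le u\,(\frac12P+L(b))$, except at points where $u\le C(1+|Du|)^\eps$. At such points $u^{N-2}|Du|^2\le C(1+|Du|)^{k-1}$, because $2+N\eps\le2+(k+1)/4\le k-1$. So \eqref{id0} with $\phi=u^N$, together with H\"older's inequality, gives for all $t$
\begin{equation}\label{u1}
\int m(t)u(t)^N+\frac N2\int_0^t\!\!\int mu^{N-1}P\le\|m_0\|_\infty\int u(0)^N+C\,\mathcal I^{1-1/k}.
\end{equation}
Let $\Lambda=4e^T\|m_0\|_\infty$. Since $P\le f(\Lambda)+mP/\Lambda$, the HJ equation yields
\[
-\frac d{dt}\int u^N\le N\int u^{N-1}P\le\int u^N+C+\frac N\Lambda\int mu^{N-1}P .
\]
By Gronwall's lemma,
\[
\|m_0\|_\infty\int u(0)^N\le C+\frac N4\iint mu^{N-1}P.
\]
Inserting this in \eqref{u1} with $t=T$, we bound $\iint mu^{N-1}P$, and hence $\int u(0)^N$, by $C\mathcal I^{1-1/k}$. Then \eqref{u1} gives \eqref{umom}.

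\textbf{Step 3. Closing the estimate.} We have
\[
\int m|\psi|^{j+2}=-\int m\dive(|\psi|^j\psi)\le C\int m|\psi|^j|D\psi|.
\]
By the Cauchy-Schwarz inequality and \eqref{psij},
\begin{equation}\label{bern}
\iint m|\psi|^{j+2}\le C\iint m|\psi|^{j-2}|D\psi|^2\le C\cD .
\end{equation}
Next, for every $\delta>0$, Young's inequality gives
\begin{align*}
\int m|y|^{k-2}|Du|^2&=-\int u\dive\big(m|y|^{k-2}Du\big)\le C\int m\,u\,\big(|y|^{k-1}|\psi|+|y|^{k-2}|D^2u|\big)\\
&\le\delta\int m\big(|y|^k+|\psi|^{k+1}+|y|^{k-2}|D^2u|^2\big)+C_\delta\int m\,u^N .
\end{align*}
Now $R^k\le C(1+|y|^{k-2}|Du|^2+|\psi|^j)$. Moreover $|\psi|^{k+1}\le1+|\psi|^{j+2}$ and $|\psi|^j\le\delta|\psi|^{j+2}+C_\delta$. Using \eqref{bern}, \eqref{umom} and Step 1, we arrive at
\[
\mathcal I\le C\delta\,(\mathcal I+\cD)+C_\delta\,\mathcal I^{1-1/k}\le C\delta\,\mathcal I+C_\delta\,\mathcal I^{1-1/k}.
\]
For small $\delta$ this gives $\mathcal I\le C$, and hence $\cD\le C$.

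\textbf{Step 4. Conclusion.} Apply Lemma \ref{grad} to the convex function $|\psi|^j$, which does not depend on $p$. By \eqref{eig} and \eqref{psij},
\[
\frac d{dt}\int m|\psi|^j\le C\int m|\psi|^{j-2}\sigma^2\rho^2|D^2u|^2\le C\int mR^{k-2}X^2 .
\]
Hence $\sup_t\int|Dm^{1/j}|^j\le C+C\cD\le C$. Since $\int m=1$, the function $m^{1/j}(t)$ is bounded in $W^{1,j}(\T)$ uniformly in $t$. As $j>d$, Morrey's inequality ends the proof.
\end{proof}

\section{Existence and uniqueness}\label{exun}

\begin{proof}[Proof of Theorems \ref{power} and \ref{all}]
\textbf{Uniqueness.} We use the argument of \cite{LL}. For two regular solutions, duality between the equations gives
\[
\iint\big(f(m_1)-f(m_2)\big)(m_1-m_2)+\sum_{i\ne i'}\iint m_i\big[H(Du_{i'})-H(Du_i)-DH(Du_i)\cdot D(u_{i'}-u_i)\big]=0 .
\]
All terms are nonnegative, $H$ is strictly convex and $m_i>0$. Hence $Du_1=Du_2$. Then $m_1=m_2$ by uniqueness for the linear Fokker-Planck equation, and $u_1=u_2$ follows from the HJ equation.

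\textbf{Existence for $\mu>0$.} For $\tau\in[0,2]$ set
\[
f^\tau=\min\{\tau,1\}f,\qquad u_T^\tau=(\tau-1)_+u_T,\qquad m_0^\tau=1+(\tau-1)_+(m_0-1).
\]
Given $\tilde m\in C(\overline Q_T)$, let $u$ solve the HJ equation with right-hand side $f^\tau(\tilde m_+)$ and final datum $u_T^\tau$. By \cite[Theorems 1.1 and 1.2]{CG}, for a bounded right-hand side and Lipschitz datum there is a unique solution with bounded gradient, and $\|Du\|_\infty$ is controlled by the data. Linear theory \cite{LSU} then bounds $u$ in every $W^{2,1}_q(Q_T)$.

Let $\mathcal F_\tau(\tilde m)$ be the solution of the Fokker-Planck equation with $b=DH(Du)$ and initial datum $m_0^\tau$. It is positive, and its H\"older norm is controlled by $\|b\|_\infty$ and the data \cite{Aro,LSU}. These bounds, and uniqueness for the two equations, show that $(\tau,\tilde m)\mapsto\mathcal F_\tau(\tilde m)$ is continuous and compact in $C(\overline Q_T)$.

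Fixed points of $\mathcal F_\tau$ correspond to regular, hence smooth, solutions of \eqref{mfg} with data $(f^\tau,u_T^\tau,m_0^\tau)$. For $\tau\le1$ the only fixed point is $m\equiv1$, by uniqueness. For $\tau\ge1$ the fixed points are uniformly bounded, by Proposition \ref{bound1} or Proposition \ref{bound2}. Since $\mathcal F_0\equiv1$, the Leray-Schauder theorem gives a fixed point of $\mathcal F_2$.

\textbf{Existence for $\mu=0$.} Let $(u_\mu,m_\mu)$ be the solutions just found. The bounds on $m_\mu$ do not depend on $\mu$, and by Theorem \ref{lip} neither do those on $Du_\mu$. By linear theory, $u_\mu$ is bounded in every $W^{2,1}_q(Q_T)$. Likewise $m_\mu$ is bounded in a H\"older space and away from zero, and $Dm_\mu$ is bounded in $L^2(Q_T)$. Along a sequence $\mu\to0$, the functions $u_\mu$, $Du_\mu$ and $m_\mu$ converge uniformly, and the limit is a regular solution.
\end{proof}

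\appendix
\section{Two auxiliary lemmas}

\begin{lemma}\label{smooth}
Let $m\ge0$ be a smooth solution to $\partial_tm-\Delta m-\dive(mb)=0$ on $\overline Q_T$, with $|b|\le\beta$ and $\beta\ge1$. There is $C=C(d)$ such that
\[
\|m(t)\|_{L^\infty(\T)}\le C(t-t')^{-\frac d{2q}}\|m(t')\|_{L^q(\T)}\qquad\text{for }0<t-t'\le\beta^{-2},\quad1\le q\le\infty .
\]
\end{lemma}

\begin{proof}
When $|b|\le1$ and $t-t'\le1$, the fundamental solution on $\R^d$ is bounded by
\[
C(t-t')^{-d/2}\exp\Big(-\frac{|x-x'|^2}{C(t-t')}\Big),
\]
see \cite{Aro}. By parabolic scaling, the same bound holds when $|b|\le\beta$ and $t-t'\le\beta^{-2}$. The periodization of this kernel has $L^1(\T)$ norm at most $C$ and supremum at most $C(t-t')^{-d/2}$. H\"older's inequality gives the claim.
\end{proof}

\begin{lemma}\label{ehr}
Let $r\ge1$ and $\delta>0$. There is $C=C(d,r,\delta)$ such that every smooth positive probability density $m$ on $\T$ satisfies
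\[
\int m^r\le\delta\int|Dm^{r/2}|^2+C.
\]
\end{lemma}

\begin{proof}
The set $\{m>\Lambda\}$ has measure at most $1/\Lambda$. By H\"older's inequality and the embedding $W^{1,2}(\T)\subset L^{2d/(d-1)}(\T)$,
\[
\int m^r\le\Lambda^r+C\Lambda^{-1/d}\int\big(m^r+|Dm^{r/2}|^2\big).
\]
It suffices to take $\Lambda$ large.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Aro} D.~G. Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa (3)} 22 (1968), 607--694.

\bibitem{Bur} D.~L. Burkholder, Boundary value problems and sharp inequalities for martingale transforms, \emph{Ann. Probab.} 12 (1984), 647--702.

\bibitem{CC} P. Cannarsa and P. Cardaliaguet, H\"older estimates in space-time for viscosity solutions of Hamilton-Jacobi equations, \emph{Comm. Pure Appl. Math.} 63 (2010), 590--629.

\bibitem{CGPT} P. Cardaliaguet, P.~J. Graber, A. Porretta and D. Tonon, Second order mean field games with degenerate diffusion and local coupling, \emph{NoDEA} 22 (2015), 1287--1317.

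\bibitem{CLLP} P. Cardaliaguet, J.-M. Lasry, P.-L. Lions and A. Porretta, Long time average of mean field games, \emph{Netw. Heterog. Media} 7 (2012), 279--301.

\bibitem{Cir} M. Cirant, On the improvement of H\"older seminorms in superquadratic Hamilton-Jacobi equations, \emph{J. Funct. Anal.} 288 (2025); arXiv:2208.00082.

\bibitem{CG} M. Cirant and A. Goffi, Lipschitz regularity for viscous Hamilton-Jacobi equations with $L^p$ terms, \emph{Ann. Inst. H. Poincar\'e C} 37 (2020), 757--784; arXiv:1812.03706.

\bibitem{CGmax} M. Cirant and A. Goffi, Maximal $L^q$-regularity for parabolic Hamilton-Jacobi equations and applications to Mean Field Games, \emph{Ann. PDE} 7 (2021), Paper 19; arXiv:2007.14873.

\bibitem{Gof} A. Goffi, Quantitative maximal $L^2$-regularity for viscous Hamilton-Jacobi PDEs in 2D and Mean Field Games, arXiv:2603.09515 (2026).

\bibitem{GPSsub} D.~A. Gomes, E. Pimentel and H. S\'anchez-Morgado, Time-dependent mean-field games in the subquadratic case, \emph{Comm. Partial Differential Equations} 40 (2015), 40--76.

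\bibitem{GPSsup} D.~A. Gomes, E. Pimentel and H. S\'anchez-Morgado, Time-dependent mean-field games in the superquadratic case, \emph{ESAIM Control Optim. Calc. Var.} 22 (2016), 562--580.

\bibitem{GS} D.~A. Gomes and T. Seneci, Displacement convexity for first-order mean-field games, \emph{Minimax Theory Appl.} 3 (2018), 261--284.

\bibitem{KKS} K. Khanin, D. Khmelev and A. Sobolevskii, On the velocities of Lagrangian minimizers, \emph{Mosc. Math. J.} 5 (2005), 157--169.

\bibitem{KZ} F. Kong and X. Zeng, Maximal regularity and existence for superquadratic parabolic Hamilton-Jacobi equations: the endpoint case, arXiv:2609.33798 (2026).

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, American Mathematical Society, 1968.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007), 229--260.

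\bibitem{Por} A. Porretta, Weak solutions to Fokker-Planck equations and mean field games, \emph{Arch. Ration. Mech. Anal.} 216 (2015), 1--62.

\end{thebibliography}

\end{document}
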